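# Twisted doubles and the L-space conjecture for toroidal 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer and Clay conjectured that the weak and regular forms of order-detection agree on every knot manifold, and that a knot manifold is Floer simple exactly when some slope fails to be weakly order-detected. We prove that these two statements together are equivalent to the left-orderability part of the L-space conjecture for all toroidal 3-manifolds. This part is also equivalent to its relative version, as predicted by Boyer, Gordon and Hu. Moreover, the assertion that no toroidal L-space has left-orderable fundamental group is equivalent to a fixed point property for actions of Floer simple knot manifold groups on the line. The main tool is a topological characterisation of weak order-detection by twisted doubles. We do not prove the conjectures in general, but we verify them for graph manifolds and for double branched covers of alternating tangles.

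## 1. Introduction

The L-space conjecture [BGW, Juh] predicts that three properties of a closed, connected, orientable, irreducible 3-manifold are equivalent: having left-orderable fundamental group, not being an L-space, and carrying a co-oriented taut foliation. It is known for graph manifolds [BC1, HRRW, Ras]. We are concerned with the first two properties, for manifolds containing an incompressible torus.

> **(T)** A closed, connected, orientable, irreducible, toroidal 3-manifold has left-orderable fundamental group if and only if it is not an L-space.

The usual approach to (T) is to cut along the torus. A *knot manifold* is a compact, connected, orientable, irreducible 3-manifold $M$ whose boundary is an incompressible torus. Its circle of slopes $\mathcal S(M)$ contains three closed subsets,
$$\mathcal D_{ord}(M)\subseteq \mathcal D^{wk}_{ord}(M)\quad\text{and}\quad \mathcal D_{NLS}(M),$$
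consisting of the order-detected, weakly order-detected and $NLS$-detected slopes (see §2). The last set is well understood through [RR, HRW]. Guided by that theory, Boyer and Clay proposed the following statements [BC2, Conjectures 1.1, 1.5 and 1.8].

**Conjecture 1.1** (Boyer–Clay).

**(A)** $\mathcal D_{ord}(M)=\mathcal D^{wk}_{ord}(M)$ for every knot manifold $M$.

**(B)** If $M_1,M_2$ are knot manifolds and $\pi_1(M_1\cup_f M_2)$ is left-orderable, then $f$ identifies a slope in $\mathcal D_{ord}(M_1)$ with a slope in $\mathcal D_{ord}(M_2)$.

**(C)** A knot manifold $M$ is Floer simple if and only if $\mathcal D^{wk}_{ord}(M)\neq\mathcal S(M)$.

Boyer, Gordon and Hu [BGH1, BGH2] formulated a relative L-space conjecture. Its order-theoretic part is:

> **(R)** $\mathcal D_{ord}(M)=\mathcal D_{NLS}(M)$ for every knot manifold $M$.

In [BGH2] they conjecture that the relative conjecture is equivalent to the L-space conjecture for toroidal manifolds, and they confirm this for the comparison between foliations and Floer homology. For left-orders there is an obstacle. An order on $\pi_1(M_1\cup_f M_2)$ only provides *weakly* detected slopes on the pieces, and (R) does not mention these. The missing converse gluing statement is (B); see also [CL].

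Our main result removes this obstacle and determines the exact strength of Conjecture 1.1.

**Theorem 1.2.** *The following are equivalent:*

1. *statement* (T);
2. *statement* (R);
3. *statements* (A) *and* (C) *together;*
4. *statements* (B) *and* (C) *together.*

The two directions of (T) can be treated separately. Recall that a left-order on $\pi_1(M)$ is *boundary-cofinal* if $\pi_1(\partial M)$ is cofinal in it. By [BC2, §6], every left-order is boundary-cofinal precisely when $M$ has Nie's property (a) [Nie]: any action of $\pi_1(M)$ on $\mathbb R$ by orientation-preserving homeomorphisms in which $\pi_1(\partial M)$ has a fixed point has a global fixed point. L-space knot exteriors are expected to have this property [BC2, CLS]. We show that the corresponding statement for all Floer simple manifolds is as strong as one half of (T).

**Theorem 1.3.** *The following are equivalent.*

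1. *No irreducible toroidal L-space has left-orderable fundamental group.*
2. *$\mathcal D_{ord}(M)\subseteq\mathcal D_{NLS}(M)$ for every knot manifold $M$.*
3. *$\mathcal D^{wk}_{ord}(M)\subseteq\mathcal D_{NLS}(M)$ for every knot manifold $M$.*
4. *$\mathcal D^{wk}_{ord}(M)\neq\mathcal S(M)$ for every Floer simple knot manifold $M$.*
5. *Every left-order on the group of a Floer simple knot manifold is boundary-cofinal.*

Statement (5) mentions no slopes. Nevertheless it forces the sharp bound (3) on the slopes of all left-orders.

The proofs rest on a topological description of weak detection. For regular detection, Boyer and Clay showed that a rational slope is detected exactly when attaching a twisted $I$-bundle over the Klein bottle along it gives a left-orderable group. For weak detection we attach a second copy of $M$ instead.

Let $\mu\in\pi_1(\partial M)$ be primitive. The *twisted double* $W_n(M,\mu)$ is the union of two copies of $M$, glued by the $n$-th power of the Dehn twist along $\mu$. The twisted doubles are the integral fillings of a single knot manifold $X(M,\mu)$. This is the exterior of the connected sum of the core of $M(\mu)$ with a mirror copy of itself (§4).

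**Theorem 1.4.** *Let $[\mu]$ be a rational slope on a knot manifold $M$. The following are equivalent.*

1. *$[\mu]$ is weakly order-detected.*
2. *$\pi_1(W_n(M,\mu))$ is left-orderable for every $n$.*
3. *$\pi_1(W_n(M,\mu))$ is left-orderable for infinitely many $n$.*
4. *The meridian of $X(M,\mu)$ is order-detected.*
5. *Some left-order on $\pi_1(X(M,\mu))$ is not boundary-cofinal.*

Thus weak detection on one manifold is regular detection on another, and is also the failure of boundary-cofinality there. Statements (A) and (B) can even be compared one manifold at a time.

**Theorem 1.5.** *Let $M$ be a knot manifold.*

1. *$\mathcal D^{wk}_{ord}(M)=\mathcal S(M)$ if and only if every union of two copies of $M$ along their boundaries has left-orderable fundamental group.*
2. *Statement* (A) *holds for $M$ if and only if* (B) *holds for every such union.*

*In particular,* (A) *and* (B) *are equivalent.*

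Known results on closed manifolds now give unconditional conclusions.

**Theorem 1.6.** *Statements* (A) *and* (C) *hold for a knot manifold $M$ in each of the following cases.*

1. *$M$ is a graph manifold. In this case $\mathcal D_{ord}(M)=\mathcal D^{wk}_{ord}(M)=\mathcal D_{NLS}(M)$.*
2. *$M$ is the double branched cover of a four-ended tangle in a ball which has a connected alternating diagram. In this case $M$ is Floer simple and every left-order on $\pi_1(M)$ is boundary-cofinal.*

*Statement* (B) *holds for every gluing of two manifolds from these families.*

These results fall short of settling Conjecture 1.1. Theorems 1.2 and 1.3 are equivalences between statements which we do not prove, and Theorem 1.6 contains all the cases that we verify. They do show that a general proof of (C) would have to prove half of the L-space conjecture for toroidal manifolds.

### 1.1. Organisation of the paper

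Section 2 states the results we quote. Section 3 studies knot manifolds on which every slope is weakly detected and proves Theorem 1.5. In §4 we construct $X(M,\mu)$, analyse its slopes and prove Theorem 1.4. Theorems 1.2 and 1.3 are proved in §5, and Theorem 1.6 in §6.

## 2. Left-orders and slope detection

### 2.1. Left-orders

The set $LO(G)$ of left-orders on a group $G$ is a compact Hausdorff space. A basis for its topology is obtained by requiring finitely many given elements to be positive. The group $G$ acts on $LO(G)$ by conjugating positive cones, and a *normal family* is a non-empty invariant subset. A subset of $G$ is *cofinal* if every element of $G$ lies between two of its elements.

A left-order on $\mathbb Z^2$ determines a line through the origin of $\mathbb R^2$, with positive elements on one side and negative elements on the other. An element generates a cofinal subgroup if it lies off this line, and a bounded subgroup if it lies on it. Each irrational line comes from exactly two orders, which are opposite to each other.

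**Theorem 2.1** (Bludov–Glass [BG, Theorem A]). *Let $G_1,G_2$ be left-orderable groups with a common subgroup $H$. Suppose that there are normal families $\mathcal N_i\subseteq LO(G_i)$ whose restrictions to $H$ form the same subset of $LO(H)$. Then $G_1*_HG_2$ is left-orderable.*

The fundamental group of a compact, orientable, irreducible 3-manifold with positive first Betti number is left-orderable [BRW]. This applies to every knot manifold.

### 2.2. Order-detection

Let $M$ be a knot manifold. Write $LO(M)=LO(\pi_1(M))$, and let $\mathcal S(M)$ be the projective space of $H_1(\partial M;\mathbb R)$. Restricting $\mathfrak o\in LO(M)$ to $\pi_1(\partial M)$ gives a slope $s(\mathfrak o)$.

A slope is *weakly order-detected* if it equals $s(\mathfrak o)$ for some $\mathfrak o$. It is *order-detected* if, for some $\mathfrak o$, it equals $s(g\cdot\mathfrak o)$ for all $g\in\pi_1(M)$. We call $M$ *full* if $\mathcal D^{wk}_{ord}(M)=\mathcal S(M)$.

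Let $N$ be the twisted $I$-bundle over the Klein bottle and $\lambda_N$ its rational longitude.

**Theorem 2.2** (Boyer–Clay [BC2]). *Let $M,M_1,M_2$ be knot manifolds.*

1. *$\mathcal D_{ord}(M)$ and $\mathcal D^{wk}_{ord}(M)$ are closed.*
2. *If $\mathfrak o\in LO(M)$ is boundary-cofinal, then $s(\mathfrak o)$ is order-detected.*
3. *If $M$ is not full, then every $\mathfrak o\in LO(M)$ is boundary-cofinal. Hence $\mathcal D_{ord}(M)=\mathcal D^{wk}_{ord}(M)$.*
4. *If $f:\partial M_1\to\partial M_2$ identifies two order-detected slopes, then $\pi_1(M_1\cup_fM_2)$ is left-orderable.*
5. *Suppose that $N$ is attached to $M$ so that $[\lambda_N]$ is identified with the rational slope $[\alpha]$. Then $[\alpha]$ is order-detected if and only if $\pi_1(M\cup N)$ is left-orderable.*
6. *If $\pi_1(M(\alpha))$ has a non-trivial left-orderable quotient, then $[\alpha]$ is order-detected.*

Parts (1) and (2) are in [BC2, §§5.1, 7.2]. Parts (3)–(5) are Theorems 1.7, 1.2, 1.3 and 1.4 of that paper. Part (6) is its Theorem 1.9 together with the inclusion $\mathcal D^{str}_{ord}\subseteq\mathcal D_{ord}$ proved in its §8.

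### 2.3. $NLS$-detection

Floer homology is taken with $\mathbb F_2$ coefficients. A rational slope is an *L-space slope* if its filling is an L-space, and $M$ is *Floer simple* if it has at least two L-space slopes. Let $\mathcal D_{NLS}(M)$ be the closure of the set of rational slopes which are not L-space slopes. If $M$ is not Floer simple, then $\mathcal D_{NLS}(M)=\mathcal S(M)$.

**Theorem 2.3** (Rasmussen–Rasmussen [RR]; Hanselman–Rasmussen–Watson [HRW]).

1. *If $M$ is a Floer simple knot manifold, then $\mathcal D_{NLS}(M)$ is either the rational longitude alone or a proper closed arc with rational endpoints. In the second case its interior contains no L-space slope.*
2. *A union $M_1\cup_fM_2$ of knot manifolds is an L-space if and only if $f(\mathcal D_{NLS}(M_1))\cap\mathcal D_{NLS}(M_2)=\emptyset$.*

In particular, $M$ is Floer simple if and only if $\mathcal D_{NLS}(M)\ne\mathcal S(M)$.

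We use two standard examples. First, $\mathcal D_{NLS}(N)=\{[\lambda_N]\}$. Second, in the usual surgery coordinate the exterior $E$ of the right-handed trefoil satisfies
$$\mathcal D_{ord}(E)=\mathcal D_{NLS}(E)=[-\infty,1].\tag{2.1}$$
See [BC2, §8] and [RR].

A union of two knot manifolds is closed, orientable, irreducible and toroidal. Conversely, let $W$ be a manifold as in (T). If $b_1(W)>0$, then $\pi_1(W)$ is left-orderable and $W$ is not an L-space. If $b_1(W)=0$, an incompressible torus splits $W$ into two knot manifolds. So (T) is a statement about unions of two knot manifolds.

## 3. Full knot manifolds

A *framing* of $M$ is a basis $(\mu,\beta)$ of $\pi_1(\partial M)$. It identifies $\mathcal S(M)$ with $\mathbb R\cup\{\infty\}$, where $t$ corresponds to $[t\mu+\beta]$ and $\infty$ to $[\mu]$.

Restricting a left-order to the two pieces of a union gives the following observation.

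**Lemma 3.1.** *If $\pi_1(M_1\cup_fM_2)$ is left-orderable, then $f$ identifies two weakly order-detected slopes.* ∎

For full manifolds, no further condition is needed.

**Proposition 3.2.** *If $M_1$ and $M_2$ are full, then $\pi_1(M_1\cup_fM_2)$ is left-orderable for every $f$.*

*Proof.* We claim that if $M$ is full, then the restriction map $LO(M)\to LO(\pi_1(\partial M))$ is onto. Its image is compact, hence closed, and is invariant under taking opposites. Since $M$ is full, the image contains both orders of each irrational slope. It remains to see that these orders are dense.

Let $F$ be a finite set of positive elements for some order on $\mathbb Z^2$. The convex hull of $F$ does not contain $0$, since otherwise a non-empty sum of positive elements would vanish. Hence the linear functionals which are positive on $F$ form a non-empty open set. This set contains a functional which is injective on $\mathbb Z^2$. That functional defines an order of irrational slope in which $F$ is positive, proving the claim.

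Now apply Theorem 2.1 with $\mathcal N_i=LO(M_i)$. ∎

**Lemma 3.3.** *If $D$ is a proper closed subset of $\mathcal S(M)$, then some homeomorphism $f$ of $\partial M$ satisfies $f(D)\cap D=\emptyset$.*

*Proof.* Choose a framing $(\mu,\beta)$ with $[\mu]\notin D$. Then $D$ is a compact subset of $\mathbb R$. The powers of the Dehn twist along $\mu$ act by the translations $t\mapsto t+n$, so a large power works. ∎

*Proof of Theorem 1.5.* (1) The forward direction is Proposition 3.2. If $M$ is not full, apply Lemma 3.3 to $\mathcal D^{wk}_{ord}(M)$. By Lemma 3.1, the resulting union does not have left-orderable group.

(2) By Lemma 3.1, if (A) holds for $M_1$ and $M_2$, then (B) holds for all their gluings.

Conversely, suppose that (A) fails for $M$. By Theorem 2.2(3), $M$ is full, so $\mathcal D_{ord}(M)$ is a proper closed subset of $\mathcal S(M)$. Choose $f$ which moves this set off itself. Proposition 3.2 shows that $\pi_1(M\cup_fM)$ is left-orderable, so (B) fails for this union. ∎

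## 4. Composing knot manifolds

### 4.1. The construction

Let $C$ be the product of a pair of pants with a circle, so that
$$\pi_1(C)=\langle b_1,b_2\rangle\times\langle h\rangle .$$
Its boundary tori $T_1,T_2,T_3$ carry the subgroups $\langle h,b_1\rangle$, $\langle h,b_2\rangle$ and $\langle h,b\rangle$, where $b=b_1b_2$.

Given framed knot manifolds $(M_i,\mu_i,\beta_i)$, $i=1,2$, attach $M_i$ to $T_i$ so that $\mu_i=h$ and $\beta_i=b_i$. The result
$$X=M_1\cup C\cup M_2$$
is a knot manifold, since we have glued irreducible manifolds along incompressible tori. We frame it by $(h,b)$ and call $[h]$ its *meridian*. It is the exterior of a connected sum of the cores of the fillings $M_i(\mu_i)$, and
$$\pi_1(X)=\pi_1(M_1)*_{\mu_1=\mu_2}\pi_1(M_2).$$

Filling $T_3$ along an integer slope $n$ turns $C$ into a product of a torus with an interval, in whose homology $b_1+b_2+nh=0$. Therefore
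$$X(n)=M_1\cup_{f_n}M_2,\qquad f_n(t)=n-t,\qquad f_n(\infty)=\infty.\tag{4.1}$$

We define $X(M,\mu)$ by taking two copies of $M$, framed by $(\mu,\beta)$ and $(\mu,-\beta)$. Its integral fillings are then the twisted doubles of $M$ along $\mu$.

### 4.2. $NLS$-detection on $X$

The next two lemmas are simple instances of the known behaviour of L-space slopes across a Seifert piece (cf. [Ras]). We deduce them directly from Theorem 2.3. Write $D_i=\mathcal D_{NLS}(M_i)$.

**Lemma 4.1.** *Suppose that $\infty\notin D_1$ and $\infty\notin D_2$. Then $X(n)$ is an L-space for each integer $n$ outside the compact set $D_1+D_2\subset\mathbb R$. If $u,v$ are integers with $D_1+D_2\subset(u,v)$, then*
$$\mathcal D_{NLS}(X)\subseteq[u,v].$$
*In particular, $X$ is Floer simple and its meridian is not $NLS$-detected.*

*Proof.* The first claim follows from (4.1) and Theorem 2.3(2). So $u$ and $v$ are L-space slopes, and $X$ is Floer simple.

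Let $\ell_i\in D_i$ be the rational longitude of $M_i$. In $H_1(X;\mathbb Q)$ we have $\ell_ih+b_i=0$, and hence $(\ell_1+\ell_2)h+b=0$. Thus the filling $X(\ell_1+\ell_2)$ has positive first Betti number, and $\mathcal D_{NLS}(X)$ meets $(u,v)$.

By Theorem 2.3(1), $\mathcal D_{NLS}(X)$ is a point or an arc, and neither $u$ nor $v$ lies in its interior. It is therefore contained in $[u,v]$. ∎

**Lemma 4.2.** *Suppose that $\infty\in D_1\cap D_2$ and $D_1\neq\{\infty\}$. Then $X$ is not Floer simple.*

*Proof.* We show that no finite rational slope $p/q$ is an L-space slope of $X$. For $q=1$ this follows from (4.1) and Theorem 2.3(2).

Let $q\ge2$, with $p$ and $q$ coprime. Filling $T_3$ along $p/q$ turns $C$ into a cable space $C'$. Then $M_1'=M_1\cup C'$ is a knot manifold with boundary $T_2$, which we frame by $(h,b_2)$, and
$$X(p/q)=M_1'\cup M_2 .$$

Filling $C'$ along an integer slope $m$ on $T_2$ gives a solid torus. The relations $mh+b_2=0$ and $ph+q(b_1+b_2)=0$ show that its meridian on $T_1$ is $(p-qm)h+qb_1$. Hence
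$$M_1'(m)=M_1(p/q-m).$$

By hypothesis and Theorem 2.3(1), there is a ray in $\mathbb R$ containing no L-space slope of $M_1$. So $M_1'(m)$ fails to be an L-space for infinitely many $m$, and $[h]\in\mathcal D_{NLS}(M_1')$. Since $[h]\in D_2$ as well, $X(p/q)$ is not an L-space. ∎

### 4.3. Order-detection on $X$

**Lemma 4.3.** *If the meridian of $X$ is weakly order-detected, then $[\mu_i]\in\mathcal D^{wk}_{ord}(M_i)$ for some $i$.*

*Proof.* Choose a left-order on $\pi_1(X)$ with slope $[h]$ on $T_3$. After passing to its opposite if necessary, we have $h>1$. Set
$$B=\{g\in\pi_1(C)\mid h^{-k}\le g\le h^{k}\text{ for some }k\ge0\}.$$

Because $h$ is central in $\pi_1(C)$, the set $B$ is a subgroup. Indeed, if $g\le h^k$ and $g'\le h^{l}$, then
$$gg'\le gh^l=h^lg\le h^{k+l}\qquad\text{and}\qquad h^{-k}\le g^{-1}.$$
The remaining inequalities are symmetric.

The order has slope $[h]$ on $T_j$ exactly when $\langle h\rangle$ is not cofinal in $\pi_1(T_j)$, that is, when $\pi_1(T_j)\not\subseteq B$. Thus $b_1b_2\notin B$, and so $b_i\notin B$ for some $i$. The restriction of the order to $\pi_1(M_i)$ has slope $[\mu_i]$. ∎

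*Proof of Theorem 1.4.* Write $X=X(M,\mu)$ and $G=\pi_1(M)$.

(1) ⇒ (2). If $M$ is full, apply Proposition 3.2. Otherwise $[\mu]$ is order-detected by Theorem 2.2(3). Each gluing map fixes $[\mu]$, so Theorem 2.2(4) applies.

(2) ⇒ (3) is immediate.

(3) ⇒ (4). By Theorem 2.2(6), infinitely many integer slopes on $X$ are order-detected. They accumulate at the meridian, and $\mathcal D_{ord}(X)$ is closed.

(4) ⇒ (1) is a case of Lemma 4.3.

(1) ⇒ (5). Let
$$r:\pi_1(X)=G*_{\langle\mu\rangle}G\longrightarrow G$$
be the homomorphism which is the identity on each factor. Our choice of framings gives $r(h)=\mu$ and $r(b)=\beta\beta^{-1}=1$. Hence $r(\pi_1(\partial X))=\langle\mu\rangle$.

Choose $\mathfrak o\in LO(M)$ with slope $[\mu]$. Then some $g\in G$ is larger than every power of $\mu$. The kernel of $r$ is left-orderable, being a subgroup of $\pi_1(X)$. We may therefore order $\pi_1(X)$ lexicographically, first by $\mathfrak o$ and then by an order on the kernel. In this order, any preimage of $g$ is an upper bound for $\pi_1(\partial X)$. So the order is not boundary-cofinal.

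(5) ⇒ (1). By Theorem 2.2(3), $X$ is full. Its meridian is then weakly order-detected, and Lemma 4.3 applies. ∎

### 4.4. Irrational slopes

Twisted doubles only test rational slopes. The following lemma allows us to reduce to that case.

**Lemma 4.4.** *Suppose that an irrational slope $\gamma$ lies in $\mathcal D_{ord}(M)\setminus\mathcal D_{NLS}(M)$. Then $M$ and the trefoil exterior $E$ can be framed so that $X=M\cup C\cup E$ has the following properties.*

1. *$X(0)=M\cup_{f_0}E$ is an L-space with left-orderable fundamental group.*
2. *The rational slope $0$ lies in $\mathcal D_{ord}(X)\setminus\mathcal D_{NLS}(X)$.*

*Proof.* Consecutive continued fraction convergents of $\gamma$ bound arbitrarily small arcs around $\gamma$, and they are represented by bases of $\pi_1(\partial M)$. So we can choose a framing in which $0<\gamma<\infty$ and
$$D_1=\mathcal D_{NLS}(M)\subset(-\infty,0).$$
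Interchanging the two basis elements replaces $t$ by $1/t$. We may therefore assume that $\gamma>1$. Put $m=\lfloor\gamma\rfloor\ge1$.

The arc (2.1) consists of the non-negative combinations of a basis $x,y$ of $\pi_1(\partial E)$. Frame $E$ by
$$\mu_2=y-x,\qquad\beta_2=x+(m+1)\mu_2 .$$
In this framing $x$ has slope $-m-1$ and $y$ has slope $-m$. Hence
$$\mathcal D_{ord}(E)=\mathcal D_{NLS}(E)=D_2=[-m-1,-m].$$

Now $f_0(\gamma)=-\gamma\in\mathcal D_{ord}(E)$, so $\pi_1(X(0))$ is left-orderable by Theorem 2.2(4). By Theorem 2.2(6), $0\in\mathcal D_{ord}(X)$.

On the other hand, $D_1+D_2$ is a compact subset of $(-\infty,-1)$. Lemma 4.1, with $v=-1$, shows that $X(0)$ is an L-space and that $0\notin\mathcal D_{NLS}(X)$. ∎

## 5. The equivalences

### 5.1. From left-orders to Floer homology

*Proof of Theorem 1.3.* We show that each of (1) and (2) implies (4), that (4) ⇒ (5) ⇒ (3), and that (3) implies both (1) and (2).

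Suppose that (4) fails, so that some $M$ is both Floer simple and full. Choose a rational slope $[\mu]\notin\mathcal D_{NLS}(M)$. By Theorem 1.4, every twisted double $W_n(M,\mu)$ has left-orderable group, and the meridian of $X(M,\mu)$ is order-detected. By Lemma 4.1, $W_n(M,\mu)$ is an L-space for large $|n|$, and this meridian is not $NLS$-detected. Thus (1) and (2) both fail.

The implication (4) ⇒ (5) is Theorem 2.2(3).

Assume (5). Suppose first that, for some $M$, a rational slope $[\mu]$ lies in $\mathcal D^{wk}_{ord}(M)\setminus\mathcal D_{NLS}(M)$. Then $X(M,\mu)$ is Floer simple by Lemma 4.1. By Theorem 1.4, its group has a left-order which is not boundary-cofinal. This contradicts (5). Hence
$$\text{on every knot manifold, each weakly order-detected rational slope is $NLS$-detected.}\tag{5.1}$$

Now suppose that an irrational slope $\gamma$ lies in $\mathcal D^{wk}_{ord}(M)\setminus\mathcal D_{NLS}(M)$. Then $M$ is Floer simple, so $\gamma$ is order-detected by (5) and Theorem 2.2(2). Lemma 4.4(2) produces a knot manifold contradicting (5.1). This proves (3).

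Clearly (3) implies (2). Finally, assume (3) and let $M_1\cup_fM_2$ have left-orderable group. By Lemma 3.1, $f$ identifies two weakly order-detected slopes, and by (3) they are $NLS$-detected. Theorem 2.3(2) shows that the union is not an L-space, which gives (1). ∎

The proof shows that it suffices to verify (1) for twisted doubles.

### 5.2. From Floer homology to left-orders

**Proposition 5.1.**

1. *Every closed, connected, orientable, irreducible, toroidal non-L-space has left-orderable fundamental group if and only if $\mathcal D_{NLS}(M)\subseteq\mathcal D_{ord}(M)$ for every knot manifold $M$.*
2. *Every knot manifold which is not Floer simple is full if and only if $\mathcal D_{NLS}(M)\subseteq\mathcal D^{wk}_{ord}(M)$ for every knot manifold $M$.*

*Proof.* Rational slopes are dense in $\mathcal D_{NLS}(M)$, and the two order-theoretic sets are closed. To prove either inclusion it is therefore enough to consider a rational slope $[\mu]\in\mathcal D_{NLS}(M)$.

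(1) This is the familiar argument with $N$ from [BC1, HRRW, BGH1]. Attach $N$ to $M$ with $[\lambda_N]=[\mu]$. By Theorem 2.3(2), the result is not an L-space. If its group is left-orderable, then $[\mu]$ is order-detected by Theorem 2.2(5). The converse follows from Theorems 2.3(2) and 2.2(4).

(2) The reverse direction holds because $\mathcal D_{NLS}(M)=\mathcal S(M)$ when $M$ is not Floer simple.

For the forward direction, suppose first that $\mathcal D_{NLS}(M)=\{[\mu]\}$. Then $[\mu]$ is the rational longitude, which is order-detected by Theorem 2.2(6). Otherwise, Lemma 4.2 shows that $X(M,\mu)$ is not Floer simple. It is then full by hypothesis, and Lemma 4.3 gives $[\mu]\in\mathcal D^{wk}_{ord}(M)$. ∎

*Proof of Theorem 1.2.* Theorem 1.3 and Proposition 5.1(1) show that (T) and (R) are equivalent.

Assume (R). By Theorem 1.3, every knot manifold satisfies
$$\mathcal D^{wk}_{ord}(M)\subseteq\mathcal D_{NLS}(M)=\mathcal D_{ord}(M)\subseteq\mathcal D^{wk}_{ord}(M).$$
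The three sets coincide, which gives (A) and (C).

Conversely, Theorem 1.3 and Proposition 5.1(2) show that (C) implies $\mathcal D^{wk}_{ord}(M)=\mathcal D_{NLS}(M)$ for every $M$. Together with (A), this is (R).

Finally, (A) and (B) are equivalent by Theorem 1.5. ∎

**Remark 5.2.** A counterexample $M$ to (A) would yield an explicit counterexample to the L-space conjecture. Such an $M$ is full and has a rational slope $[\mu]$ which is not order-detected. If $[\mu]\in\mathcal D_{NLS}(M)$, attaching $N$ along $[\mu]$ gives a non-L-space whose group is not left-orderable. If $[\mu]\notin\mathcal D_{NLS}(M)$, then $W_n(M,\mu)$ is an L-space with left-orderable group for all large $n$.

## 6. Graph manifolds and alternating tangles

*Proof of Theorem 1.6.* (1) Let $M$ be a graph knot manifold. Its twisted doubles, and its unions with $N$ or $E$, are closed irreducible graph manifolds. Each of these has left-orderable group if and only if it is not an L-space [BGW, BC1, HRRW, Ras].

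Apply this to the manifolds $M\cup N$. Theorems 2.2(5) and 2.3(2) show that $\mathcal D_{ord}(M)$ and $\mathcal D_{NLS}(M)$ contain the same rational slopes. Taking closures gives $\mathcal D_{NLS}(M)\subseteq\mathcal D_{ord}(M)$. By Lemma 4.4(1), no irrational slope lies in the difference. So the two sets are equal.

If $M$ is not Floer simple, both sets equal $\mathcal S(M)$, and hence so does $\mathcal D^{wk}_{ord}(M)$.

If $M$ is Floer simple, some twisted double of $M$ is an L-space by Lemma 4.1. The group of this double is not left-orderable, so $M$ is not full by Proposition 3.2. Theorem 2.2(3) now gives $\mathcal D^{wk}_{ord}(M)=\mathcal D_{ord}(M)$. This proves (A) and (C) for $M$.

(2) Let $M$ be the double branched cover of a tangle $\tau$ with a connected alternating diagram. Colour the diagram in checkerboard fashion, with the north and south regions black. Since the diagram is connected and alternating, all its crossings have the same type with respect to this colouring.

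Let $L$ be the numerator closure of the sum $\tau+\tau$. The colourings of the two copies fit together, so $L$ has a connected alternating diagram. By [Men], $L$ is non-split. Its double branched cover is therefore an L-space [OS] whose fundamental group is not left-orderable [BGW].

This cover is a union of two copies of $M$. Theorem 2.3(2) shows that $M$ is Floer simple, and Proposition 3.2 shows that it is not full. Hence (C) holds for $M$. By Theorem 2.2(3), every left-order on $\pi_1(M)$ is boundary-cofinal and (A) holds.

The assertion about (B) follows from (A) and Lemma 3.1. ∎

**Example 6.1.** Take a reduced alternating knot diagram with an unknotting crossing, and remove a small ball around that crossing. The remaining tangle has a connected alternating diagram. Since the crossing unknots, the double branched cover of this tangle is the exterior of a knot $K\subset S^3$. If $K$ is non-trivial, Theorem 1.6(2) applies to its exterior. Thus $K$ is an L-space knot, up to mirroring, and has Nie's property (a).
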